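\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{problem}{Problem}

\title[Completely empty pyramids: a short proof]
{A short proof of the classification of completely empty lattice pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of three-dimensional
multistory completely empty pyramids, in the form stated by Karpenkov.
The proof uses congruences and plane geometry only. White's theorem on
empty tetrahedra is not assumed: it is obtained along the way from one
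identity for neighbouring Farey fractions. We also remove a repetition
from Karpenkov's list, and deduce his classification of two-dimensional
faces of Klein's multidimensional continued fractions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and background}

O.~N.~Karpenkov~\cite{Kar} listed the multistory completely empty
pyramids in $\R^3$ and used the list to describe faces of
multidimensional continued fractions. Our aim is to prove these results
briefly and from first principles.

\subsection{Basic definitions}

All polygons below are convex. A polygon is \emph{integer} if its
vertices are integer points, and \emph{empty} if, in addition, it has no
other integer points. An affine or linear transformation is
\emph{integer-affine} or \emph{integer-linear} if it maps the integer
lattice onto itself. We use freely the standard fact that every empty
triangle is integer-affine equivalent, with any prescribed order of
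vertices, to
\[
\Delta=\conv\{(0,0),(1,0),(0,1)\}.
\]

A \emph{marked pyramid} in $\R^3$ is the convex hull of a specified
integer polygon, the \emph{base}, and an integer point outside its plane,
the \emph{vertex}. Two marked pyramids are \emph{equivalent} if an
integer-affine transformation takes base to base and vertex to vertex.
Such a transformation can put the base in the plane $z=0$ and the vertex
in a plane $z=r>0$. The number $r$ is the \emph{integer distance} from
the vertex to the plane of the base, and the pyramid is
\emph{multistory} if $r\ge2$. It is \emph{completely empty} if each of
its integer points is the vertex or lies in the base.

\subsection{Continued fractions in the sense of Klein}

Take $n+1$ independent linear functions on $\R^{n+1}$, and let $C$ be the
cone on which all of them are nonnegative. The \emph{sail} of $C$ is the
boundary of
\[
K(C)=\conv\bigl((C\cap\Z^{n+1})\setminus\{0\}\bigr).
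\]
Changing the signs of the functions gives $2^{n+1}$ sails, which form an
\emph{$n$-dimensional continued fraction}. By a face of a sail we mean a
proper face of $K(C)$.

\subsection{Earlier work}

Empty tetrahedra were classified by G.~K.~White~\cite{Whi}. Among the
later proofs, that of Morrison and Stevens~\cite{MS} uses Bernoulli
functions and $L$-functions, while those in~\cite{Sca,Seb,Rez,BvH,KR} are
elementary.

Karpenkov's proof takes White's theorem as given. It treats
non-triangular bases and then five kinds of triangular ones. For the
individual bases it finds the points of a plane section that are left
uncovered by a family of translated polygons.

In toric geometry a multistory completely empty pyramid corresponds to a
canonical toric threefold singularity of index $r\ge2$. In that language
the classification goes back to Ishida and Iwashita~\cite{II}; for this
attribution we rely on the accounts in~\cite{Bor,BH}.
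Morrison~\cite{Mor} treated isolated cyclic quotients using results
connected with cycles on Fermat varieties. Braun and H\"attig~\cite{BH}
extended the classification to torus actions of complexity one, using a
description of lattice-free rational triangles by Farey sequences.

Two steps make the present proof short. The first is
Lemma~\ref{rays}: three consecutive integer points of the base confine
all its integer points to a line and at most two rays. Together with one
congruence, this produces all the infinite series and the exceptional
pyramid $V$, without White's theorem. The second concerns White's theorem
itself. We start from the usual identity~\eqref{floors}. The proofs
in~\cite{Rez,KR} continue by comparing the gaps in three sequences of
integer parts; we finish instead with the single
equation~\eqref{farey}. We have not met these two steps in the
literature.

The other ingredients are known. The exclusion of empty parallelograms is
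taken from~\cite{Kar}. So is the idea of testing the sections at
distances one and three from an end of the pyramid $W$, and so is the use
of the four points $(\pm1,\pm1)$ in Section~\ref{secB}. Equation~\eqref{farey}
is the classical computation for a fraction between Farey
neighbours~\cite[Chapter~III]{HW}, and a relation of the same shape
occurs in Skolem's criterion for disjoint Beatty sequences. The parity
argument and the choice of a longest row of integer points are standard
devices for lattice polygons.

\subsection{Plan of the paper}

Section~\ref{secR} states the results. Section~\ref{secA} proves the
classification of pyramids, and Section~\ref{secB} deduces the
classification of faces. Section~\ref{secQ} poses a question.

\section{Statement of the main results}\label{secR}

\subsection{Multistory completely empty pyramids}

\begin{thmA}
A multistory marked pyramid in $\R^3$ is completely empty if and only if
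it is equivalent to a pyramid of the following list. No two pyramids of
the list are equivalent. In each case the vertex is the origin, and we
give the vertices of the base.

\smallskip
\noindent{\bf List ``M-W'':}
\begin{itemize}
\item $M_{a,b}$: $(2,-1,0)$, $(2,-a-1,1)$, $(2,-1,2)$, $(2,b-1,1)$,
where $b\ge a\ge1$;
\item $T^\xi_{a,r}$: $(\xi,r-1,-r)$, $(a+\xi,r-1,-r)$, $(\xi,r,-r)$,
where $a\ge1$, $r\ge2$, $0<\xi\le r/2$ and $\gcd(\xi,r)=1$;
\item $U_b$: $(2,1,b-1)$, $(2,2,-1)$, $(2,0,-1)$, where $b\ge2$;
\item $V$: $(2,-2,1)$, $(2,-1,-1)$, $(2,1,2)$;
\item $W$: $(3,0,2)$, $(3,1,1)$, $(3,2,3)$.
\end{itemize}
\end{thmA}

\begin{remark}
The list in~\cite{Kar} also includes $U_1$. This pyramid is equivalent to
$T^1_{2,2}$ (see Remark~\ref{U1}), so it must be omitted for the
uniqueness assertion to hold. Both lists describe the same equivalence
classes.
\end{remark}

\subsection{Two-dimensional faces at distance greater than one}

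We identify $\R^3$ with the span of the first three coordinate vectors of
$\R^{n+1}$.

\begin{thmB}
Let $F$ be a compact two-dimensional face of a sail of an $n$-dimensional
continued fraction, whose plane is at integer distance $r\ge2$ from the
origin. Then $F$ is integer-linear equivalent to exactly one of the bases
in List ``M-W''. Each triangular base occurs for every $n\ge2$. Each
quadrangular base occurs if and only if $n\ge3$.
\end{thmB}

Forgetting the position of the origin gives the following.

\begin{corC}
Up to integer-affine equivalence, the faces at distance $r\ge2$ are the
triangles $\conv\{(0,0),(a,0),(0,1)\}$ with $a\ge1$, together with the
base of $W$ if $r=3$, the bases of $U_b$ and $V$ if $r=2$, and the bases
of $M_{a,b}$ if $r=2$ and $n\ge3$.
\end{corC}

\section{Proof of Theorem A}\label{secA}

\subsection{Preliminary notation and statements}

For an integer polygon $P\subset\R^2$, a point $X\in\Z^2$ and $r\ge2$,
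let $\Pi(P,X,r)$ be the pyramid with base $P\times\{0\}$ and vertex
$(X,r)$. Every multistory marked pyramid is equivalent to one of these.
The sign $\equiv$ denotes congruence modulo $r$, and
$\res m\in\{0,\dots,r-1\}$ is the residue of $m$.

The integer-affine transformations preserving the half-space $z\ge0$ are
the maps $(p,z)\mapsto(g(p)+zw,z)$, where $g$ is integer-affine and
$w\in\Z^2$. Hence $\Pi(P,X,r)$ and $\Pi(P',X',r)$ are equivalent exactly
when some integer-affine $g$ satisfies
\begin{equation}\label{equiv}
g(P)=P',\qquad g(X)\equiv X'.
\end{equation}

For each pyramid of List ``M-W'', delete the coordinate that is constant
on the base, and call the other two $u,v$. This presents the pyramid in
the above form with $X=(0,0)$. The map $g$ in the following table then
brings it to the normal form that we shall use.
{\small
\[
\begin{array}{c|c|l|c|l}
 & r & \text{vertices of }P & X & g(u,v)\\ \hline
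M_{a,b} & 2 & (-a,0),\,(b,0),\,(0,\pm1) & (1,1) & (u+1,\,v-1)\\
T^\xi_{a,r} & r & (0,0),\,(a,0),\,(0,1) & (\xi,1)
   & (\xi-u-a(v-r),\,v-r+1)\\
U_b & 2 & (b,0),\,(0,\pm1) & (1,1) & (v+1,\,u-1)\\
V & 2 & (-1,0),\,(0,2),\,(2,-1) & (1,1) & (u+1,\,1-v)\\
W & 3 & (1,0),\,(0,1),\,(-1,-1) & (1,2) & (1-u,\,2-v)
\end{array}
\]}%
The symmetry $(x,y)\mapsto(a-x-ay,\,y)$ of the base of $T^\xi_{a,r}$
sends $(\xi,1)$ to $(-\xi,1)$. So any $\xi$ prime to $r$ can be reduced
to the range $0<\xi\le r/2$.

The section of $\Pi(P,X,r)$ at height $r-k$ is $(kP+(r-k)X)/r$. Thus the
pyramid is completely empty if and only if
\begin{equation}\label{E}
\text{for $0<k<r$, no integer point of $kP$ is congruent to $kX$.}
\tag{E}
\end{equation}
Until the end of Subsection~\ref{complete} we assume~\eqref{E}, and write
$X=(x_0,y_0)$. Changes of coordinates are integer-affine and are applied
to $P$ and $X$ together, so they preserve~\eqref{E}.

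\begin{lemma}\label{basic}
\textup{(a)} $P$ contains no empty parallelogram.

\textup{(b)} If $P\supset\Delta$, then $x_0$, $y_0$ and $1-x_0-y_0$ are
prime to $r$.

\textup{(c)} If $P$ contains $(\pm1,0)$ and $(0,1)$, then $y_0\equiv1$.
\end{lemma}

\begin{proof}
(a) We may take the parallelogram to be $[0,1]^2$. Then $(r-1)P$ meets
every residue class, contrary to~\eqref{E}.

(b) The symmetries of $\Delta$ permute the three numbers, so it suffices
to treat $x_0$. Suppose that $kx_0\equiv0$ with $0<k<r$, and put
$m=\res{ky_0}$. Then $(0,m)\equiv kX$ and $(0,r-m)\equiv(r-k)X$.
Condition~\eqref{E} gives $m>k$ and $r-m>r-k$, which is impossible.

(c) By (b), there is $0<k<r$ with $kx_0\equiv1$. Put $m=\res{ky_0}$. Then
$(1,m)\equiv kX$ and $(-1,r-m)\equiv(r-k)X$. Condition~\eqref{E} gives
$m\ge k$ and $r-m\ge r-k$. Hence $ky_0\equiv k$, and $k$ is invertible
modulo $r$.
\end{proof}

\begin{lemma}\label{rays}
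Let $A,B,C\in P$ be three consecutive integer points of a line $\ell$.
Suppose that $P$ has integer points strictly on a given side of $\ell$.
Then all of them lie on one ray from $B$, and one of them lies on the
lattice line parallel and adjacent to $\ell$.
\end{lemma}

\begin{proof}
Take $B=(0,0)$ and $A,C=(\mp1,0)$, and let the side be $y>0$. By
Lemma~\ref{basic}(a), $P$ has at most one integer point on the line
$y=1$. Let $(s,h)$ be an integer point of $P$ with $h\ge1$. The triangle
with vertices $A$, $C$, $(s,h)$ meets the line $y=1$ in the segment
\[
\frac{s-(h-1)}h\le x\le\frac{s+(h-1)}h .
\]
This range contains both $\lfloor s/h\rfloor$ and $\lceil s/h\rceil$, so
they coincide. Thus $(s/h,1)$ is the unique integer point of $P$ on
$y=1$, and $(s,h)$ lies on the ray through it.
\end{proof}

\subsection{Empty tetrahedra and the pyramid $W$}

The first proposition is White's theorem, in our notation.

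\begin{proposition}\label{white}
If $P=\Delta$, the pyramid is equivalent to some $T^\xi_{1,r}$.
\end{proposition}

\begin{proof}
Let $\alpha\ge\beta\ge\gamma$ be the residues of $x_0$, $y_0$ and
$1-x_0-y_0$, in decreasing order. They are prime to $r$ by
Lemma~\ref{basic}(b). It suffices to prove that $\gamma=1$, since a
symmetry of $\Delta$ then makes $y_0\equiv1$.

For $0<k<r$ put $S(k)=\res{k\alpha}+\res{k\beta}+\res{k\gamma}$. The
point $(\res{kx_0},\res{ky_0})$ is not in $k\Delta$, so $S(k)>k$. Since
$S(k)\equiv k$, we get $S(k)\ge k+r$. But $S(k)+S(r-k)=3r$, so in fact
$S(k)=k+r$. In particular $\alpha+\beta+\gamma=r+1$, and therefore
\begin{equation}\label{floors}
\Bigl\lfloor\frac{k\alpha}r\Bigr\rfloor
+\Bigl\lfloor\frac{k\beta}r\Bigr\rfloor
+\Bigl\lfloor\frac{k\gamma}r\Bigr\rfloor=k-1\qquad(0<k<r).
\end{equation}
List, in increasing order and with repetitions, the $r-2$ fractions
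$i/\alpha$, $j/\beta$, $l/\gamma$ that lie in $(0,1)$. The left side
of~\eqref{floors} counts the entries not exceeding $k/r$, and by
coprimality no entry equals $k/r$. So the $k$-th entry lies strictly
between $k/r$ and $(k+1)/r$. In particular, \emph{any two entries are
strictly separated by a multiple of $1/r$}.

Suppose that $\gamma\ge2$. The entries are distinct, so
$\gcd(\alpha,\beta)=1$. As $\alpha,\beta\ge2$, there are $0<i<\alpha$ and
$0<j<\beta$ with $i\beta-j\alpha=1$. Choose $k$ with
$j/\beta<k/r<i/\alpha$. Then
\begin{equation}\label{farey}
r=(k\beta-jr)\,\alpha+(ir-k\alpha)\,\beta ,
\end{equation}
and both coefficients are positive integers. Hence $r=\alpha+\beta$ or
$r\ge\alpha+2\beta$. Neither is possible, because
$r=\alpha+\beta+(\gamma-1)$ and $0<\gamma-1<\beta$.
\end{proof}

\begin{proposition}\label{W}
If $P=\conv\{(1,0),(0,1),(-1,-1)\}$, the pyramid is equivalent to $W$.
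\end{proposition}

\begin{proof}
The triangle $P$ is given by $x+y\le1$, $y-2x\le1$, $x-2y\le1$. So every
integer point interior to $rP$ lies in $(r-1)P$. By~\eqref{E} with
$k=r-1$, the coset $-X/r+\Z^2$ misses the interior of $P$.

The hexagon $H=P\cap(-P)$ has vertices $\pm(\frac13,\frac23)$,
$\pm(\frac23,\frac13)$, $\pm(\frac13,-\frac13)$. Its opposite sides
differ by the vectors $(1,0)$, $(0,1)$, $(1,1)$, and its integer
translates tile the plane (it is the Voronoi cell of $\Z^2$ for the form
$x^2-xy+y^2$). The interior of $P$ contains the interior of $H$ and one
open side from each opposite pair. Hence our coset contains a vertex of
$H$, that is, $X/r\in\pm(\frac13,\frac23)+\Z^2$.

Thus $3\mid r$ and $3X\equiv0$. Since $0\in3P$, condition~\eqref{E}
forces $r=3$. Then $X\equiv(1,2)$ or $(2,1)$, and the symmetry
$(x,y)\mapsto(y,x)$ of $P$ exchanges these.
\end{proof}

\subsection{Completeness of List ``M-W''}\label{complete}

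A \emph{row} is a line containing at least three integer points of $P$.
It is \emph{inner} if $P$ has points strictly on both sides of it. Given
a row, Lemma~\ref{rays} lets us choose coordinates so that the row is the
$x$-axis and $P$ contains $(\pm1,0)$ and $(0,1)$. We call such coordinates
\emph{adapted} to the row. In them, every integer point of $P$ with $y>0$
lies on the $y$-axis, and by Lemma~\ref{basic}
\[
X\equiv(\xi,1),\qquad\gcd(\xi,r)=1 .
\]

\subsubsection{Case 1: there is no row}

No two integer points of $P$ agree modulo $2$, since their midpoint would
give a row. So $P$ has at most four integer points. If it has three,
Proposition~\ref{white} applies.

Suppose that it has four. If they were in convex position, any three of
them would span an empty triangle, of area $1/2$. The diagonals would
then bisect each other, contrary to Lemma~\ref{basic}(a). So one point
lies inside the triangle spanned by the others and cuts it into three
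empty triangles. These have equal areas, so that point is the centroid.
Mapping it to the origin and one of the three triangles to $\Delta$, we
arrive at Proposition~\ref{W}.

\subsubsection{Case 2: there is a row, but no inner row}

In adapted coordinates $P$ lies in $y\ge0$. It does not contain $(0,2)$,
since otherwise the $y$-axis would be an inner row. Hence $P$ is the
convex hull of $(0,1)$ and a segment $[c,c+a]$ of the $x$-axis. The shear
$(x,y)\mapsto(x+c(y-1),\,y)$ fixes $(\xi,1)$ and gives the normal form of
$T^\xi_{a,r}$.

\subsubsection{Case 3: there is an inner row}

Choose an inner row containing the largest number of integer points of
$P$, and take adapted coordinates. By Lemma~\ref{rays}, $P$ contains an
integer point $(t,-1)$, and all its integer points with $y<0$ lie on the
ray from the origin through $(t,-1)$. The involution
\[
\sigma(x,y)=(x+ty,\,-y)
\]
fixes the $x$-axis and exchanges $(t,-1)$ with $(0,1)$, so it gives
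another adapted system. Thus both $y_0\equiv1$ and $-y_0\equiv1$.
Therefore $r=2$ and $X\equiv(1,1)$, in every adapted system.
Condition~\eqref{E} now says that no integer point of $P$ has two odd
coordinates. In particular, $t$ is even.

Suppose first that $P$ lies in the strip $|y|\le1$. The shear
$(x,y)\mapsto(x+\frac t2(y-1),\,y)$ fixes $(0,1)$ and $(1,1)$, and takes
$(t,-1)$ to $(0,-1)$. It turns $P$ into
\[
\conv\{(-a,0),\,(b,0),\,(0,1),\,(0,-1)\},\qquad a,b\ge0,\quad a+b\ge2 .
\]
Reflecting in the $y$-axis if necessary, we may assume $a\le b$. We
obtain $M_{a,b}$ if $a\ge1$, and $U_b$ with $b\ge2$ if $a=0$.

Otherwise, after applying $\sigma$ if necessary, $P$ contains $(0,2)$.
Apply Lemma~\ref{rays} to $(0,0)$, $(0,1)$, $(0,2)$. Since
$(\pm1,0)\in P$, every integer point of $P$ off the $y$-axis has the form
$(\pm j,1-j)$ with $j\ge1$. So the $x$-axis carries only three integer
points of $P$. By maximality, so does the $y$-axis, which is an inner
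row. Hence $t\ne0$, and so $t=\pm2$; after a reflection, $t=2$. The only
point $(\pm j,1-j)$ on the ray from the origin through $(2,-1)$ is
$(2,-1)$ itself. The integer points of $P$ are therefore
\[
(-1,0),\quad(0,0),\quad(1,0),\quad(0,1),\quad(0,2),\quad(2,-1),
\]
and we obtain $V$.

\subsection{Complete emptiness of the listed pyramids}

We check~\eqref{E} for the normal forms.

For $T^\xi_{a,r}$ and $0<k<r$, the only integer point of $kP$ with
$y\equiv k$ is $(0,k)$. It is not congruent to $kX$, because
$k\xi\not\equiv0$.

For $M_{a,b}$ and $U_b$, the only integer points of $P$ with odd $y$ are
$(0,\pm1)$. For $V$, the only ones with odd $x$ are $(\pm1,0)$. None is
congruent to $(1,1)$.

For $W$, the ten integer points of $2P\supset P$ lie on the lines $x=0$,
$y=0$ and $x=y$. None is congruent to $(1,2)$ or $(2,1)$ modulo $3$.

\subsection{Irredundance of the list}

The number $r$ and the integer-affine type of the base are invariants.
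The diagonals of the quadrangular base of $M_{a,b}$ cut each other into
segments of integer lengths $1,1,a,b$, which determine $a\le b$. Among
the triangular bases, only those of the $T^\xi_{a,r}$ have no interior
integer point, and their area determines $a$. Among the rest, only those
of the $U_b$ have a side of integer length $2$, and their area determines
$b$. The pyramids $V$ and $W$ have different $r$.

It remains to recover $\xi$, using~\eqref{equiv}. If $a\ge2$, the only
nontrivial symmetry of the base exchanges the ends of the long side, and
it replaces $\xi$ by $-\xi$. If $a=1$, the symmetries permute the three
residues $(x_0,y_0,1-x_0-y_0)\equiv(\xi,1,-\xi)$. In both cases $\xi$ is
determined modulo $r$ up to sign, and so is unique in the range
$0<\xi\le r/2$. This proves Theorem~A. \qed

\begin{remark}\label{U1}
The map $(x,y)\mapsto(y-x+1,\,x)$ fixes $(1,1)$ and takes
$\conv\{(1,0),(0,\pm1)\}$ to $\conv\{(0,1),(2,0),(0,0)\}$. Hence $U_1$ is
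equivalent to $T^1_{2,2}$.
\end{remark}

\section{Proof of Theorem B}\label{secB}

\subsection{Completeness and uniqueness}

Let $F$ be a face of $K(C)$ as in the theorem. Suppose that $p=\lambda q$
is an integer point, with $q\in F$ and $0<\lambda<1$. For a large integer
$m$, the point $q$ lies strictly between the points $p$ and $mp$ of
$K(C)$. Since $F$ is a face, $p\in F$. This is impossible, as the plane
of $F$ misses the origin. So the pyramid with vertex $0$ and base $F$ is
completely empty.

An integer-linear transformation of $\R^{n+1}$ moves the linear span of
$F$ to $\R^3$. Equivalences between pyramids with vertex $0$ are linear,
and they extend to $\R^{n+1}$. The first assertion therefore follows from
Theorem~A.

\subsection{Quadrangles do not occur for $n=2$}

Suppose that $F$ is the base of $M_{a,b}$, and use the coordinates of the
normal form in its plane. This plane meets $K(C)$ in $F$, so the four
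integer points $(\pm1,\pm1)$ lie outside $C$. Two of them violate the
same one of the three inequalities defining $C$, and then so does their
midpoint. But that midpoint is $(0,0)$, $(\pm1,0)$ or $(0,\pm1)$, and
lies in $F$. This is a contradiction.

\subsection{Realizability}

Let $F\subset\R^3$ be a base from the list with at most $n+1$ sides, and
let $h$ be the linear function on $\R^3$ equal to $1$ on $F$. Write the
cone over $F$ as $\{l_1\ge0,\dots,l_{n+1}\ge0\}$, repeating inequalities
if necessary, with $l_1,l_2,l_3$ independent. For small $\varepsilon>0$
the function $h-\varepsilon\sum l_i$ is nonnegative on this cone, so it
is a nonnegative combination of the $l_i$. After rescaling the $l_i$ we
may thus assume $h=\sum l_i$.

Regard the $l_i$ as functions of the first three coordinates of
$\R^{n+1}$. For $N>0$ put
\[
L_i=l_i\quad(i\le3),\qquad L_i=l_i+Nx_i\quad(i\ge4).
\]
These functions are independent; let $C$ be the cone on which they are
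nonnegative. If a point of $C$ satisfies $\sum L_i\le1$, then
$0\le L_i\le1$ for all $i$. This bounds $x_1,x_2,x_3$, and then $N|x_i|$
for $i\ge4$, independently of $N$. For large $N$, every such integer
point therefore lies in $\R^3$, and hence in the pyramid over $F$. By
complete emptiness it is $0$ or belongs to $F$. So $\sum L_i\ge1$ on
$K(C)$, with equality exactly on $F$. Thus $F$ is a face of the sail, and
Theorem~B is proved. \qed

\section{An unsolved question}\label{secQ}

Karpenkov~\cite[Problem~2]{Kar} asks for the corresponding classification
in dimension four and higher. Criterion~\eqref{E} holds for bases of any
dimension, and it shows in the same way that the base contains no unit
cube. The proof of Lemma~\ref{rays}, however, is planar.

\begin{problem}
Find an analogue of Lemma~\ref{rays} for the three-dimensional bases of
multistory completely empty pyramids in $\R^4$.
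\end{problem}

\end{document}
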